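\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rH}{\mathrm H}
\newcommand{\oK}{\overline K}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\inv}{inv}

\title{A short proof of Demeio's theorem on\\ transcendental Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

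\begin{document}
\maketitle

\begin{abstract}
Demeio answered a question of Harari on ramified descent by finding groups $H$ of prime exponent $p\ge5$ for which $SL_n/H$ has a purely transcendental Brauer--Manin obstruction to weak approximation. We give a short proof of this theorem. The obstructing class is the diagonal entry of a scalar $3\times3$ matrix of symbols. It is unramified because two planes in $\F_p^3$ are never orthogonal, and it obstructs because the Hilbert symbol at a place above $p$ has rank at least $3$. The argument also covers $p=3$ and, with a group of exponent $4$, the case $p=2$. Harari's question therefore has a negative answer over every number field.
\end{abstract}

\section{Introduction}

Let $U$ be a smooth geometrically integral variety over a number field $K$, with a smooth compactification $X$. Let $\lambda:V\to U$ be a torsor under a finite commutative $K$-group $A$ with Cartier dual $A'$. The \textbf{ramified descent set} of \cite{Dem} is
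\[
X(\A_K)^\lambda=\overline{\bigcup_{\xi\in \rH^1(K,A)}\lambda_\xi(V_\xi(\A_K))}\subseteq X(\A_K),
\]
where $\lambda_\xi:V_\xi\to U$ is the twist of $\lambda$ by $\xi$. The cup products $c\cup[V]$, for $c\in\rH^1(K,A')$, form a subgroup $\Br_\lambda U$ of the algebraic Brauer group of $U$. Harari asked whether its unramified elements suffice to describe the ramified descent set.

\begin{question}[Harari, see \cite{Dem}]\label{Q}
If $\Br X/\Br_0X$ is finite, must $X(\A_K)^\lambda$ be equal to $X(\A_K)^{\Br_\lambda U\cap\Br X}$?
\end{question}

Demeio's negative answer rests on the main theorem of his paper, \cite[Theorem 1.5]{Dem}. We prove it in the following form.

\begin{theorem}\label{Thm:main}
Let $p$ be a prime. There is a group $H$ of order $p^{14}$ and nilpotency class $2$ (hence metabelian), of exponent $p$ if $p$ is odd and $4$ if $p=2$, with the following property. Let $K$ be any number field containing $\mu_p$, let $H\hookrightarrow SL_{n,K}$ be any embedding of the constant group $H$, and let $X$ be any smooth compactification of $U=SL_{n,K}/H$. Then
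\[
\Br_aX=0\qquad\text{and}\qquad X(\A_K)^{\Br X}\neq X(\A_K).
\]
\end{theorem}

\begin{corollary}\label{Cor:Harari}
In this situation, let $\lambda$ be the $H^{ab}$-torsor $SL_{n,K}/[H,H]\to U$. Then $\Br X/\Br_0X$ is finite and
\[
X(\A_K)^\lambda\neq X(\A_K)=X(\A_K)^{\Br_\lambda U\cap\Br X}.
\]
Taking $p=2$, Question \ref{Q} has a negative answer over every number field.
\end{corollary}

In \cite{Dem} the prime $p$ is at least $5$, and the group depends on $K$ and has order at least $p^{6p+3}$. The proof there first computes $\Br X$, using Bogomolov's formula, Harari's formal lemma and a result of Lucchini Arteche. It then chooses $H$ by counting points on a Grassmannian. Finally it detects the obstruction by comparing the $p$-adic valuations of two cardinalities, using the Ax--Katz theorem and an enumeration of isotropic subspaces.

We use none of these tools, and no result of \cite{Dem}. Our proof applies one description of the fibres of $\lambda$ (Lemma \ref{Lem:fibres}) over three fields. Over $K(X)$ it gives a class $\beta$ which, at each divisor, is a symbol of two units. Over $K((t))$ it shows that $\Br_aX=0$. Over a $p$-adic completion of $K$ it gives a point where $\beta$ is non-zero.

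The group and the description of the fibres are not new. They are the case $d=3$ of a construction with $d\times d$ matrices that Linh \cite[\S2]{Linh}, following Borovoi and Kunyavskii \cite{BK}, uses for $d\ge[K:\Q]+3$ to obtain counterexamples to the Hasse principle. What we add is that the size $d=3$ yields Demeio's theorem for all $K$ at once, together with the direct proofs of Section \ref{Sec:Obstruction}.

\paragraph{Structure of the paper}
Section \ref{Sec:Notation} fixes notation and states the textbook facts we need. Section \ref{Sec:Group} defines $H$ and describes the fibres of $\lambda$. Theorem \ref{Thm:main} is proved in Section \ref{Sec:Obstruction}, and Corollary \ref{Cor:Harari} in Section \ref{Sec:Harari}. The appendices are not needed for these proofs: Appendix \ref{App:small} lowers the order of $H$ to $p^7$ for odd $p$, and Appendix \ref{App:other} discusses related work.

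\section{Notation}\label{Sec:Notation}

\paragraph{Fields}
From now on $p$ is a prime and $K$ is a number field with a chosen primitive $p$-th root of unity, which identifies $\mu_p$ with $\F_p$. For a field $F\supseteq K$ with absolute Galois group $\Gamma_F$, we abbreviate $F^*/F^{*p}$ to $F^*/p$ and write this group \emph{additively}. Kummer theory gives
\[
F^*/p=\rH^1(F,\F_p)=\Hom(\Gamma_F,\F_p),\qquad \rH^2(F,\F_p)=(\Br F)[p].
\]
Maps defined on $\Gamma_F$ are always continuous.

\paragraph{Symbols}
For a $K$-scheme $S$ and $f,g\in\rH^1(S,\F_p)$, the \emph{symbol} $f\cup g\in\Br S$ is the image of the cup product under $\rH^2(S,\mu_p)\to\Br S$. It is bilinear and commutes with pullback. A unit on $S$ has a Kummer class in $\rH^1(S,\F_p)$, so two units have a symbol in $\Br S$.

\paragraph{Brauer group}
For a $K$-variety $X$, we let $\Br_0X$ be the image of $\Br K$, and put $\Br_1X=\ker(\Br X\to\Br X_{\oK})$ and $\Br_aX=\Br_1X/\Br_0X$. For $\mathcal B\subseteq\Br X$, the set $X(\A_K)^{\mathcal B}$ consists of the adelic points $(P_v)$ with $\sum_v\inv_v\alpha(P_v)=0$ for all $\alpha\in\mathcal B$. It is closed in $X(\A_K)$.

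\paragraph{Standard facts}
\begin{enumerate}
\item[(F1)] \emph{Purity} \cite[\S\S3.5, 3.7]{CTS}. If $X$ is a smooth integral $K$-variety, then $\Br X$ is the intersection of the subgroups $\Br\mathcal O_{X,D}\subseteq\Br K(X)$, where $D$ runs over the prime divisors of $X$.

\item[(F2)] \emph{Residues} \cite[\S\S1.4, 3.6]{CTS}. The residue map $(\Br K((t)))[p]\to K^*/p$ vanishes on $(\Br K[[t]])[p]$, and sends $c\cup t$ to $\pm c$ for $c\in K^*/p$.

\item[(F3)] \emph{Algebraic classes} \cite[Theorem 4.1.1]{Sko}. Let $U$ be a smooth geometrically integral $K$-variety with $\oK[U]^*=\oK^*$, and let $V\to U$ be a torsor under a finite commutative $K$-group $A$. Suppose that its type $A'(\oK)\to\Pic U_{\oK}$, $\chi\mapsto\chi_*[V]$, is an isomorphism. Then every element of $\Br_1U$ has the form $\alpha_0+c\cup[V]$ with $\alpha_0\in\Br K$ and $c\in\rH^1(K,A')$.

\item[(F4)] \emph{Hilbert symbol} \cite[II.5.8, V.3.2]{Neu}. For $v\mid p$, the space $K_v^*/p$ has dimension $[K_v:\Q_p]+2\geq3$, and the pairing $\inv_v(f\cup g)\in\frac1p\mathbb Z/\mathbb Z$ on it is non-degenerate. For all other places the dimension is at most $2$.
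\end{enumerate}

\section{The quotient $SL_n/H$}\label{Sec:Group}

\subsection{Definition of $H$}

We view elements of $\F_p^3$ as columns, with standard basis $e_1,e_2,e_3$. Put
\[
A=\F_p^3\times\F_p^3,\qquad B=\Mat_3(\F_p)/\{\text{scalar matrices}\}.
\]
Let $H$ be the set $A\times B$ with the product
\begin{equation}\label{Eq:law}
(x,y,Z)\,(x',y',Z')=(x+x',\ y+y',\ Z+Z'+x\,y'^{\,T}).
\end{equation}
The term $xy'^{\,T}$ is bilinear, hence a $2$-cocycle. So $H$ is a central extension of $A$ by $B$, of order $p^{6+8}$. The commutator of $(e_i,0,0)$ and $(0,e_j,0)$ is $(0,0,e_ie_j^T)$. Thus $[H,H]=B$, $H^{ab}=A$, and $H$ has class $2$. By induction,
\[
(x,y,Z)^m=\Bigl(mx,\ my,\ mZ+\tbinom m2xy^T\Bigr),
\]
so the exponent of $H$ is $p$ for odd $p$, and $4$ for $p=2$.

\paragraph{Setting}
Fix an embedding $H\hookrightarrow SL_{n,K}$ and a smooth compactification $X$ of $U=SL_{n,K}/H$. Let $e\in U(K)$ be the image of the identity. The class of the $A$-torsor $\lambda:V=SL_{n,K}/B\to U$ has six coordinates:
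\[
[V]=(a_1,a_2,a_3,b_1,b_2,b_3)\in\rH^1(U,\F_p)^6.
\]
They vanish at $e$, since the fibre over $e$ has a $K$-point.

\subsection{The fibres of $\lambda$}

\begin{lemma}\label{Lem:fibres}
Let $F\supseteq K$ be a field, and let $(f,g)=(f_1,f_2,f_3,g_1,g_2,g_3)\in(F^*/p)^6$. There is a point $P\in U(F)$ with $[V|_P]=(f,g)$ if and only if the matrix $(f_i\cup g_j)_{i,j}$ is scalar, that is,
\[
f_i\cup g_j=0\ \text{ for }i\ne j,\qquad f_1\cup g_1=f_2\cup g_2=f_3\cup g_3.
\]
\end{lemma}

\begin{proof}
The sequence of pointed sets $U(F)\to\rH^1(F,H)\to\rH^1(F,SL_n)$ is exact \cite[I.5.4]{Ser}, and its last term is trivial by Hilbert 90. So $P$ exists if and only if $(f,g):\Gamma_F\to A$ lifts to a homomorphism $\Gamma_F\to H$. By \eqref{Eq:law}, a lift amounts to a map $Z:\Gamma_F\to B$ with
\[
Z(\sigma\tau)-Z(\sigma)-Z(\tau)=f(\sigma)g(\tau)^T.
\]
Such a map exists if and only if the cocycle on the right has trivial class in
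\[
\rH^2(F,B)=B\otimes_{\F_p}\rH^2(F,\F_p)=\Mat_3\bigl((\Br F)[p]\bigr)/\{\text{scalar matrices}\}.
\]
The $(i,j)$ entry of this cocycle is $f_i(\sigma)g_j(\tau)$, which represents $f_i\cup g_j$.
\end{proof}

\section{A Brauer--Manin obstruction on $X$}\label{Sec:Obstruction}

\subsection{An unramified symbol}

Let $\beta=a_1\cup b_1\in\Br U$.

\begin{proposition}\label{Prop:unramified}
The class $\beta$ belongs to $\Br X$.
\end{proposition}

\begin{proof}
Lemma \ref{Lem:fibres}, applied to the generic point of $U$, gives $a_i\cup b_j=\delta_{ij}\beta$ in $\Br K(X)$. For $x,y\in\F_p^3$, put $a_x=\sum x_ia_i$ and $b_y=\sum y_jb_j$ in $K(X)^*/p$. Then
\[
a_x\cup b_y=(x^Ty)\,\beta.
\]
Let $D$ be a prime divisor of $X$, and let $\nu:K(X)^*/p\to\F_p$ be its valuation modulo $p$. The subspaces
\[
E=\{x:\nu(a_x)=0\},\qquad E'=\{y:\nu(b_y)=0\}
\]
of $\F_p^3$ have dimension at least $2$. Since $\dim E^\perp\le1$, we have $E'\not\subseteq E^\perp$. So we can choose $x\in E$ and $y\in E'$ with $x^Ty=1$. The classes $a_x$ and $b_y$ are represented by units of $\mathcal O_{X,D}$, and hence $\beta=a_x\cup b_y\in\Br\mathcal O_{X,D}$. We conclude by (F1).
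\end{proof}

\subsection{The algebraic Brauer group}

\begin{proposition}\label{Prop:algebraic}
We have $\Br_aX=0$.
\end{proposition}

\begin{proof}
The variety $SL_{n,\oK}$ has only constant units and has trivial Picard group. Hence $\oK[U]^*=\oK^*$, and descent along $SL_{n,\oK}\to U_{\oK}$ shows that the type $\Hom(A,\oK^*)=\Hom(H,\oK^*)\to\Pic U_{\oK}$ is an isomorphism. By (F3), any $\alpha\in\Br_1X$ can be written on $U$ as
\[
\alpha=\alpha_0+\sum_ic_i\cup a_i+\sum_jd_j\cup b_j,\qquad\alpha_0\in\Br K,\quad c_i,d_j\in K^*/p.
\]
Fix $i$. Over $K((t))$, take $f_i=t$ and let the other five coordinates be trivial. The matrix of symbols is zero, so Lemma \ref{Lem:fibres} gives $P\in U(K((t)))$ with $\alpha(P)=\alpha_0+c_i\cup t$. As $X$ is proper, $P$ extends to a $K[[t]]$-point of $X$. Thus $\alpha(P)\in\Br K[[t]]$, and $c_i=0$ by (F2). Taking $g_j=t$ instead gives $d_j=0$. So $\alpha=\alpha_0$ on $U$, and hence on $X$ by (F1).
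\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}

It remains to find an adelic point that is not orthogonal to $\beta$. Fix a place $v_0\mid p$. By (F4), we can choose linearly independent $f_1,f_2,f_3\in K_{v_0}^*/p$, and then $g_1,g_2,g_3\in K_{v_0}^*/p$ with
\[
\inv_{v_0}(f_i\cup g_j)=\delta_{ij}/p.
\]
The matrix $(f_i\cup g_j)$ is scalar, since $\inv_{v_0}$ is injective. Lemma \ref{Lem:fibres} therefore gives $P_{v_0}\in U(K_{v_0})$ with $\beta(P_{v_0})=f_1\cup g_1$. Put $P_v=e$ for $v\ne v_0$. Since $\beta(e)=0$,
\begin{equation}\label{Eq:obstruction}
\sum_v\inv_v\beta(P_v)=1/p\neq0.
\end{equation}
As $\beta\in\Br X$, the point $(P_v)$ does not lie in $X(\A_K)^{\Br X}$. \qed

\begin{example}
For $K=\Q$ and $p=2$, one can take $(f_1,f_2,f_3)=(-1,2,5)$ and $(g_1,g_2,g_3)=(-1,5,2)$ in $\Q_2^*$.
\end{example}

\section{Harari's question}\label{Sec:Harari}

\begin{proof}[Proof of Corollary \ref{Cor:Harari}]
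The variety $X$ is smooth, proper and unirational, so $\Br X/\Br_0X$ is finite \cite[\S14.1]{CTS}. Since $\Br X_{\oK}$ injects into $\Br U_{\oK}$, the group $\Br_\lambda U\cap\Br X$ is contained in $\Br_1X$. It is therefore constant by Proposition \ref{Prop:algebraic}, and $X(\A_K)^{\Br_\lambda U\cap\Br X}=X(\A_K)$.

Now let $(Q_v)\in\lambda_\xi(V_\xi(\A_K))$ for some $\xi=(f,g)\in\rH^1(K,A)=(K^*/p)^6$. Then $[V|_{Q_v}]=\xi_v$ for every $v$. So the classes $\beta(Q_v)$ are the localizations of $f_1\cup g_1\in\Br K$, and their invariants add up to $0$ by global reciprocity. Taking closures gives $X(\A_K)^\lambda\subseteq X(\A_K)^\beta$, and the latter set differs from $X(\A_K)$ by \eqref{Eq:obstruction}.
\end{proof}

\begin{remark}
Harari's original formulation \cite[\S4]{Dem} prescribes points $P_v\in U(K_v)$ at a finite set $S$ of places, unobstructed by $\Br_\lambda U\cap\Br X$. It asks for $\xi\in\rH^1(K,A)$ such that $\xi_v=[V|_{P_v}]$ for $v\in S$, and such that $\xi_v$ is the class of the fibre at some point of $U(K_v)$ for $v\notin S$.

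Let $S$ contain the places above $p$, and take the points of \eqref{Eq:obstruction}. Suppose that $\xi=(f,g)$ is a solution. For $v\notin S$, the matrix $(\inv_v(f_i\cup g_j))$ is scalar by Lemma \ref{Lem:fibres} and has rank at most $2$ by (F4), so it is zero. The invariants of $f_1\cup g_1\in\Br K$ then add up to $1/p$, which is impossible. So this formulation also has a negative answer.
\end{remark}

\appendix

\section{A smaller group}\label{App:small}

\begin{proposition}
For odd $p$, Theorem \ref{Thm:main} also holds with a group of order $p^7$.
\end{proposition}

\begin{proof}
Let $H$ be the central extension of $A=\F_p^4$ by $B=\F_p^3$ defined by the bilinear cocycle
\[
(x,x')\mapsto(x_1x_2'-x_3x_4',\ x_1x_3',\ x_1x_4').
\]
As before, $H$ has exponent $p$. The commutators of a lift of $e_1$ with lifts of $e_2,e_3,e_4$ form a basis of $B$, so $H^{ab}=A$. Write $[V]=(a_1,\dots,a_4)$. The proof of Lemma \ref{Lem:fibres} shows that the fibres of $\lambda$ at $F$-points are exactly the quadruples with
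\begin{equation}\label{Eq:small}
f_1\cup f_2=f_3\cup f_4,\qquad f_1\cup f_3=f_1\cup f_4=0.
\end{equation}
A quadruple with only one non-trivial coordinate satisfies \eqref{Eq:small}, so the proof of Proposition \ref{Prop:algebraic} gives $\Br_aX=0$.

Let $\beta=a_1\cup a_2$. The symbol is alternating because $p$ is odd. So \eqref{Eq:small} at the generic point gives, for all $s,s'\in\F_p$,
\[
\beta=(a_3+sa_1)\cup(a_4+s'a_1)=a_1\cup(a_2+sa_3+s'a_4).
\]
Let $\nu$ be the valuation modulo $p$ of a prime divisor of $X$. If $\nu(a_1)\neq0$, or if $\nu(a_3)=\nu(a_4)=0$, the first expression is a symbol of two units for suitable $s,s'$. In the remaining case the second one is, again for suitable $s,s'$. Hence $\beta\in\Br X$ by (F1).

Finally let $v_0\mid p$, and choose $f_1,f_2\in K_{v_0}^*/p$ with $\inv_{v_0}(f_1\cup f_2)=1/p$. By (F4), the hyperplane $f_1^\perp$ has dimension at least $2$, while its orthogonal is a line. So it contains $f_3,f_4$ with $\inv_{v_0}(f_3\cup f_4)=1/p$. Then \eqref{Eq:small} holds, and \eqref{Eq:obstruction} follows as before.
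\end{proof}

\section{Other works where these ideas appear}\label{App:other}

The first transcendental obstructions to weak approximation on quotients $SL_n/H$ are due to Demarche, Lucchini Arteche and Neftin \cite[\S5]{DLN}. They use semidirect products of abelian groups, over fields with sufficiently many roots of unity. A further example, due to Lagarde, is reported in \cite[\S1.1]{Linh}; we have not examined it.

The closest work is that of Linh \cite{Linh}. It contains the group law \eqref{Eq:law}, the cup product computation of Lemma \ref{Lem:fibres}, and the use of a rank bound to force a scalar matrix of local symbols to vanish. There the size $d$ exceeds $\dim K_v^*/p$ at \emph{every} place. With that choice $\beta$ would vanish at all local points of $SL_n/H$, and the obstruction is found instead on a twisted homogeneous space with no rational point. Linh proves unramifiedness by Harari's arithmetic criterion, and computes the algebraic Brauer group from Demarche's formula and Chebotarev's theorem. Linh and Wang \cite[\S3.1]{LW} realize prescribed values of transcendental classes for an arbitrary $p$-group. They use Demushkin's presentation, and work over $p$-adic fields that are sufficiently large in terms of the group.

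Groups of class $2$ with non-trivial unramified Brauer group go back to Saltman \cite{Sal} and Bogomolov \cite[\S5]{Bog}, and the group of Appendix \ref{App:small} is of the kind studied by Bogomolov. The idea of proving that a class is unramified by writing it as a symbol in several ways comes from Colliot-Th\'el\`ene and Ojanguren \cite{CTO}; see also Peyre \cite{Pey}. Testing unramified classes on Laurent series points is a standard device. For odd $p$, Proposition \ref{Prop:algebraic} is a special case of \cite[Proposition 5.9]{LA}, which is the result quoted in \cite{Dem}.

\end{document}
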